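\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{nodesignation}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\centerline{\bf A Short Proof of the Hyperbolicity of Generic}
\centerline{\bf High-Degree Hypersurfaces and Their Complements}

\bigbreak

\tableofcontents

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{\sc Introduction}

The purpose of this note is to prove, by a single short argument, the
following two theorems of Siu \cite{Si15}, with an explicit polynomial
bound on the degree. A property is said to hold for a {\it generic}
hypersurface of degree $\delta$ if it holds on a nonempty Zariski open
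subset of the space of all hypersurfaces of degree $\delta$.

\begin{theorem}\label{main}
Let $n\geq 3$ and $\delta\geq 32(n+1)^8$. If $X$ is a generic
hypersurface of degree $\delta$ in ${\mathbb P}_n$, then every
holomorphic map ${\mathbb C}\to X$ is constant.
\end{theorem}

\begin{theorem}\label{complement}
Let $n\geq 2$ and $\delta\geq 32(n+1)^8$. If $X$ is a generic
hypersurface of degree $\delta$ in ${\mathbb P}_n$, then every
holomorphic map ${\mathbb C}\to{\mathbb P}_n-X$ is constant.
\end{theorem}

Beyond elementary algebraic geometry and function theory, the proof uses
only the three textbook facts stated in \ref{facts}. The further results
of \cite{Si15} on essential singularities and moving targets are not
treated here. We first describe the argument and its relation to earlier
work.

\begin{nodesignation}\label{outline}{\it Comparison of the Growth of a
Point and of a Linear Space.}\end{nodesignation}
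Let $F$ be the equation of $X$. An entire curve in $X$ or in
${\mathbb P}_n-X$ has a meromorphic lift $f$ to ${\mathbb C}^{n+1}$ on
which $F$ is constant. The vanishing of the first $k$ derivatives of
$F(f)$ says that the partial derivatives of $F$ of order $k$ satisfy, at
the point $f$, a $k$-dimensional space $E$ of linear equations. By the
logarithmic derivative lemma, $E$ grows at most $2k^2$ times as fast as
the curve.

\medbreak The opposite inequality is algebraic. The pairs $([f],E)$ lie in
a projective algebraic set $Z_F$. For one special $F$ we show that, along
every algebraic curve in $Z_F$, the degree of $E$ is at least $2k^2+2$
times the degree of the point. This makes a certain line bundle ample on
$Z_F$. Ampleness persists for generic $F$, and it is incompatible with the
growth estimate.

\begin{nodesignation}{\it Technique of Slanted Vector
Fields.}\end{nodesignation}
Siu constructs a jet differential and then produces others from it by
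differentiating along vector fields on the vertical jet space of the
universal hypersurface. Diverio, Merker, and Rousseau \cite{DMR10} proved
the algebraic degeneracy of entire curves with this technique, and Riedl
and Yang \cite{RY22} showed how to pass from such results to
hyperbolicity. Along this route B\'erczi and Kirwan \cite{BK24} obtained
Theorem \ref{main} with a bound of order $n^4$, and Cadorel \cite{Cad24}
obtained a bound of order $n^5$ with simpler jet spaces. Both bounds are
better than ours. Those proofs combine Morse inequalities, estimates of
intersection numbers, slanted vector fields, and the Riedl--Yang
reduction, none of which is needed here.

\begin{nodesignation}{\it Brotbek's Technique of Deforming One
Example.}\end{nodesignation}
The work closest to ours is that of Brotbek \cite{Br17}, and our strategy
is his: find an ampleness property which implies hyperbolicity, and verify
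it for one sum of monomials with high exponents and generic coefficients
of low degree. He works on the blow-up of the Demailly--Semple jet tower
along an ideal sheaf of Wronskians. Deng \cite{Den16} made his proof
effective. Demailly \cite[\S12]{Dem20} reduced it to the shortest proof of
Theorem \ref{main} previously known to us, still on the blown-up tower,
with the bound $\lfloor\frac13(en)^{2n+2}\rfloor$ in ${\mathbb P}_{n+1}$.
For complements, Brotbek and Deng \cite{BDe19} developed logarithmic
connections and Wronskians on a logarithmic tower. These papers also cover
ambient manifolds other than projective space.

\medbreak Besides the strategy, we borrow two devices from this circle of
ideas. One is the dimension count which bounds the loss of rank of a
matrix with generic coefficients (Lemma \ref{rank}). Versions of it occur
in \cite{Br17} and \cite{Dem20}, and in the work of Xie \cite{Xi18} and of
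Brotbek and Darondeau \cite{BDa18} on ample cotangent bundles. The other
is the use of Cramer's rule together with the divisibility of derivatives
of high powers, as in \cite{Ca33}, \cite{Na89}, and \cite{SY97}.
Hyperbolic sums of high powers of monomials go back to Masuda and Noguchi
\cite{MN96}.

\begin{nodesignation}{\it Three Simplifications.}\end{nodesignation}
Our proof is shorter than those just described for the following reasons.

\medbreak\noindent(i) The jet tower, its Wronskian ideal sheaf, and the
blow-up are replaced by the closure $Z$ of the image of one explicit map
into the product of ${\mathbb P}_n$ and a Grassmannian. We need to know
nothing about this closure except a trivial bound on its dimension. The
sets $Z_F$ are cut out of $Z$ by equations linear in $F$. Hence no
compatibility of blow-ups with families has to be checked, and the special
hypersurface may be singular. Closures of spaces of jets in Grassmannians
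are familiar from the work of B\'erczi and Szenes \cite{BS12} and B\'erczi
\cite{Be17}.

\medbreak\noindent(ii) We use the derivatives of $F(f)$ but not its value.
The same $Z_F$ therefore serves for $X$ and for ${\mathbb P}_n-X$, and no
logarithmic jets are required. (The normalization $F(f)=1$ for a curve in
the complement is the classical lifting to the cyclic cover.)

\medbreak\noindent(iii) The monomials of our example form geometric
progressions, one for each pair of coordinates. A single wedge product
isolates one progression, and the required positivity then follows from
the argument of the rational root test. This also keeps the degree
polynomial in $n$.

\begin{nodesignation}{\it Hyperbolicity for Almost Every
Hypersurface.}\end{nodesignation}
A recent preprint of Guo, Hou, and Xie \cite{GHX26} obtains, for large
$n$, the hyperbolicity of almost every hypersurface of degree at least
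$2n-2$, and of the complement of almost every hypersurface of degree at
least $2n+1$. They also compare an analytic upper bound with an algebraic
lower bound for the height of a moving linear space, and they also reduce
the lower bound to a pencil. Their linear space comes from varying the
equation, and their method uses positive closed currents. Their conclusion
holds on a set of full measure and does not provide a Zariski open set.

\begin{nodesignation}\label{notation}{\it Notations and
Constants.}\end{nodesignation}
Fix $n\geq 2$ and put
$$
\displaylines{
q=2(n+1),\qquad M=q\binom{n+1}{2}=n(n+1)^2,\qquad k=2M,\cr
b=2k^2+1,\qquad s=2nb.}
$$
Our only assumption on the degree is
\begin{equation}\label{degree}
\delta\geq qs+2k+1.
\end{equation}
The right-hand side equals $32n^3(n+1)^5+4n(n+1)(n+2)+1$, which is less
than $32(n+1)^8$.

\medbreak Let $V_d$ be the space of homogeneous polynomials of degree $d$
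in $z=(z_0,\cdots,z_n)$. For $\xi\in{\mathbb C}^{n+1}$ let $\partial_\xi$
be the derivative in the constant direction $\xi$. Let $S$ be the space of
constant-coefficient differential operators on ${\mathbb C}^{n+1}$ which
are homogeneous of order $k$. Let ${\mathbb G}$ be the Grassmannian of
$k$-dimensional subspaces $E$ of $S$, with its Pl\"ucker embedding in the
space of lines of $\bigwedge^kS$. On ${\mathbb P}_n\times{\mathbb G}$ we
write ${\mathcal O}(c,c')$ for
${\mathcal O}_{{\mathbb P}_n}(c)\boxtimes{\mathcal O}_{\mathbb G}(c')$.

\medbreak The average of a function over the circle $|\zeta|=r$ is denoted
by ${\mathcal A}_r$. The Nevanlinna characteristic of a meromorphic
function $\psi$ on ${\mathbb C}$ is
$T(r,\psi)={\mathcal A}_r(\log^+|\psi|)+N(r,\psi)$, where $N(r,\psi)$ is
the integrated counting function of its poles. It tends to infinity with
$r$ when $\psi$ is nonconstant.

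\begin{nodesignation}\label{facts}{\it Three Standard
Facts.}\end{nodesignation}
A line bundle on a projective scheme is ample if and only if it is ample
on the underlying reduced scheme, so we may ignore nilpotents.

\medbreak\noindent(A) (Kleiman; \cite[Corollary 1.4.10]{La04}.) On a
projective scheme, the tensor product of an ample line bundle and a nef
line bundle is ample. Here {\it nef} means of nonnegative degree on every
irreducible curve.

\medbreak\noindent(B) (Grothendieck; \cite[Theorem 1.2.17]{La04}.) Let
${\mathcal Z}\to V$ be a proper morphism of complex algebraic schemes and
let $L$ be a line bundle on ${\mathcal Z}$. The set of points of $V$ on
whose fiber $L$ is ample is Zariski open. No flatness is required.

\medbreak\noindent(C) (Logarithmic derivative lemma;
\cite[Theorem 3.1]{Ha64}.) If $\psi$ is a nonconstant meromorphic function
on ${\mathbb C}$ and $j\geq 1$, then
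${\mathcal A}_r\left(\log^+|\psi^{(j)}/\psi|\right)=o(T(r,\psi))$ as
$r\to\infty$ outside a set of finite Lebesgue measure.

\section{\sc Compactification of Jets in a Grassmannian}

We write the first $k$ derivatives of a polynomial along a curve in terms
of its partial derivatives of order exactly $k$. In what follows
$\xi=(\xi_0,\cdots,\xi_k)$ is a $(k+1)$-tuple of vectors of
${\mathbb C}^{n+1}$.

\begin{lemma}\label{chain}{\rm (Homogeneous Form of the Chain Rule)}\ \
For $1\leq j\leq k$ there is a linear combination $B_j(\xi)\in S$, with
coefficients independent of $\xi$, of the operators
$$
\partial_{\xi_{j_1}}\cdots\partial_{\xi_{j_k}}\qquad
(j_1,\cdots,j_k\geq 0,\quad j_1+\cdots+j_k=j)
$$
such that, for every $G\in V_\delta$ and every local holomorphic curve $f$
in ${\mathbb C}^{n+1}$,
\begin{equation}\label{chain_formula}
(G\circ f)^{(j)}(\zeta)=\left(B_j(\xi)G\right)(\xi_0)
\quad\hbox{with}\quad\xi=\left(f(\zeta),\cdots,f^{(k)}(\zeta)\right).
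\end{equation}
If $\xi_0\wedge\xi_1\neq 0$, then $B_1(\xi),\cdots,B_k(\xi)$ are linearly
independent.
\end{lemma}

\begin{proof}
By the chain rule, $(G\circ f)^{(j)}(\zeta)$ is a universal linear
combination of values $P(\xi_0)$, where
$P=\partial_{\xi_{j_1}}\cdots\partial_{\xi_{j_p}}G$ and $j_1,\cdots,j_p$
are positive integers with sum $j$. In particular $p\leq k$. Since $P$ is
homogeneous of degree $\delta-p$, Euler's identity gives
$$
P(\xi_0)=\frac{(\delta-k)!}{(\delta-p)!}
\left(\partial_{\xi_0}^{\,k-p}P\right)(\xi_0).
$$
Substituting this expression defines $B_j$.

\medbreak Suppose $\xi_0\wedge\xi_1\neq0$ and let
$f(\zeta)=\sum_j\xi_j\zeta^j/j!$. Choose linear forms $\ell_0,\ell_1$ with
$\ell_0\circ f=1+O(\zeta)$ and $\ell_1\circ f=\zeta+O(\zeta^2)$. For
$G_i=\ell_0^{\delta-i}\ell_1^i$ we have
$G_i\circ f=\zeta^i+O(\zeta^{i+1})$. By (\ref{chain_formula}) at
$\zeta=0$, the matrix
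$\left((B_j(\xi)G_i)(\xi_0)\right)_{1\leq i,j\leq k}$ is triangular with
nonzero diagonal entries. The independence follows.
\end{proof}

\begin{nodesignation}\label{spaces}{\it The Spaces $Z$ and
$Z_F$.}\end{nodesignation}
Let $Z\subset{\mathbb P}_n\times{\mathbb G}$ be the Zariski closure of the
set of points
$$
\left([\xi_0],\,[B_1(\xi)\wedge\cdots\wedge B_k(\xi)]\right)
\qquad(\xi_0\wedge\xi_1\neq 0).
$$
Counting the coordinates of $\xi$, we have
\begin{equation}\label{dimension}
\dim Z\leq(n+1)(k+1).
\end{equation}
For $F\in V_\delta$ let
$$
Z_F=\left\{([z],E)\in Z\ \big|\ (BF)(z)=0\hbox{ for all }B\in E\right\}.
$$
The defining condition is Zariski closed in $([z],E,F)$. So the $Z_F$ are
the fibers of a closed subset ${\mathcal Z}$ of $Z\times V_\delta$, and
the projection ${\mathcal Z}\to V_\delta$ is proper.

\section{\sc Construction of a Special Hypersurface}

In this section we show that ${\mathcal O}(-b,1)$ is ample on $Z_F$, first
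for one polynomial $F_0$ and then for generic $F$.

\begin{nodesignation}\label{example}{\it Geometric Progressions of
Monomials.}\end{nodesignation}
Let $\lambda$ run over the $M$ triples $(i,j,\nu)$ with $0\leq i<j\leq n$
and $1\leq\nu\leq q$. Put
$$
\pi_\lambda=z_iz_j,\qquad
\mu_\lambda=z_i^{\nu s}z_j^{\delta-k-\nu s},\qquad
F_0=\sum_\lambda a_\lambda\mu_\lambda,
$$
where the $a_\lambda\in V_k$ will be chosen in Lemma \ref{rank}. By
(\ref{degree}) and $s>k$, both exponents in $\mu_\lambda$ exceed $k$.
Hence $\mu_\lambda/\pi_\lambda^k$ is a monomial divisible by
$\pi_\lambda$, and by the Leibniz rule
\begin{equation}\label{divisible}
\mu_\lambda/\pi_\lambda^k\quad\hbox{divides}\quad B(a_\lambda\mu_\lambda)
\quad\hbox{for every }B\in S.
\end{equation}

For $z\neq0$ let $I(z)$ be the set of $\lambda$ with
$\pi_\lambda(z)\neq0$. For $\lambda\in I(z)$ define a linear form
$v_\lambda(z)$ on $S$ by
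$$
v_\lambda(z)(B)=\frac{B(a_\lambda\mu_\lambda)(z)}{\mu_\lambda(z)}.
$$
It depends only on $[z]$, because the numerator and the denominator both
have degree $\delta-k$. By (\ref{divisible}), the terms with
$\lambda\notin I(z)$ contribute nothing to $(BF_0)(z)$. Therefore
\begin{equation}\label{relation}
\sum_{\lambda\in I(z)}\mu_\lambda(z)\,v_\lambda(z)|_E=0
\qquad\hbox{for }([z],E)\in Z_{F_0}.
\end{equation}

\begin{lemma}\label{rank}{\rm (Fewer than $q$ Relations for Generic
Coefficients)}\ \ The $a_\lambda$ can be chosen so that, for every
$([z],E)\in Z$, the linear forms $v_\lambda(z)|_E$ with $\lambda\in I(z)$
span a subspace of $E^*$ of dimension greater than $|I(z)|-q$.
\end{lemma}

\begin{proof}
Fix $([z],E)\in Z$ and let $p=|I(z)|\leq M$. The condition is automatic
at this point if $p<q$, so assume $p\geq q$.

\medbreak For $\lambda\in I(z)$, the linear map
$a_\lambda\mapsto v_\lambda(z)$ from $V_k$ to $S^*$ is injective. Indeed,
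suppose that all derivatives of order $k$ of $a_\lambda\mu_\lambda$ vanish
at $z$. By Euler's identity so do all those of lower order. Since
$\mu_\lambda(z)\neq 0$, the polynomial $a_\lambda$ vanishes to order
greater than $k$ at $z$. Its degree is $k$, so it is zero. As
$\dim V_k=\dim S^*$, the map is bijective. Consequently the linear map
$$
(V_k)^M\to(E^*)^p,\qquad
a=(a_\lambda)\mapsto\left(v_\lambda(z)|_E\right)_{\lambda\in I(z)}
$$
is surjective. The $k\times p$ matrices of rank at most $p-q$ form a
subvariety of codimension $q(k-p+q)$. The set of $a$ for which the
condition fails at $([z],E)$ has the same codimension, and by
(\ref{dimension})
$$
q(k-p+q)\geq q(M+q)=(n+1)(k+2q)>\dim Z.
$$

The set of all $(([z],E),a)\in Z\times(V_k)^M$ for which the condition
fails is constructible, because $I(z)$ is constant on each of finitely
many locally closed subsets covering $Z$. By the estimate for its fibers
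over $Z$, its dimension is less than that of $(V_k)^M$. Any $a$ outside
its projection to $(V_k)^M$ has the required property.
\end{proof}

From now on the $a_\lambda$, and with them $F_0$, are fixed as in Lemma
\ref{rank}.

\begin{proposition}\label{nef}{\rm (Degree Inequality on Algebraic
Curves)}\ \ Let $\Gamma$ be a smooth irreducible projective curve with a
morphism to $Z_{F_0}$. Let $h$ and $e$ be the degrees of the pullbacks to
$\Gamma$ of ${\mathcal O}(1,0)$ and ${\mathcal O}(0,1)$. Then
$e\geq(b+1)h$.
\end{proposition}

\begin{proof}
Since $e\geq0$, we may assume $h>0$. We regard $z_0,\cdots,z_n$ as
sections, without common zeroes, of a line bundle of degree $h$ on
$\Gamma$.

\medbreak We first select a progression. Take a coordinate
$z_l\not\equiv0$. At each zero of $z_l$, one of the $n$ functions
$z_{l'}/z_l$ with $l'\neq l$ has a pole of the same order. So one of these
functions has at least $h/n$ poles, and equally many zeroes, counted with
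multiplicity. After inverting it if necessary, we obtain indices $i<j$,
with $z_iz_j\not\equiv 0$, such that
$$
y=z_i/z_j\quad\hbox{has at least $h/n$ zeroes on }\Gamma.
$$

Next we eliminate the other progressions. Let $Q$ be the vector bundle on
$\Gamma$ with fibers $E^*$. It has rank $k$ and degree $e$. It is
generated by global sections, being a quotient of the trivial bundle with
fiber $S^*$. Let $I$ be the set of $\lambda$ with
$\pi_\lambda\not\equiv0$ on $\Gamma$. For $\lambda\in I$ the form
$v_\lambda$ defines a rational section of $Q$. By (\ref{divisible}) its
poles are bounded by the divisor $k\,{\rm div}(\pi_\lambda)$, which has
degree $2kh$.

\medbreak By Lemma \ref{rank} at a general point of $\Gamma$, the
$v_\lambda$ with $\lambda\in I$ span a space of dimension greater than
$|I|-q$ over the function field ${\mathbb C}(\Gamma)$. Remove from $I$ the
$q$ indices $(i,j,1),\cdots,(i,j,q)$, and let $U$ be the span of the
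remaining $v_\lambda$. Then $\dim U\leq|I|-q$, so
$v_{(i,j,\nu_0)}\notin U$ for some $\nu_0$. We can therefore form a
${\mathbb C}(\Gamma)$-basis $t_1,\cdots,t_k$ of the rational sections of
$Q$ by taking first $t_1=v_{(i,j,\nu_0)}$, then a basis of $U$ from among
the $v_\lambda$, and then global sections of $Q$. Put
$$
\sigma_\nu=v_{(i,j,\nu)}\wedge t_2\wedge\cdots\wedge t_k
\qquad(1\leq\nu\leq q).
$$
Then $\sigma_{\nu_0}\neq0$. The bound $k\,{\rm div}(z_iz_j)$ for the poles
of the first factor does not depend on $\nu$. Hence all the $\sigma_\nu$
are holomorphic sections of one line bundle $(\det Q)(D)$, where $D$ is an
effective divisor of degree at most $k\cdot 2kh$. Take the wedge product
of (\ref{relation}) with $t_2\wedge\cdots\wedge t_k$, which annihilates
$U$, and divide by $z_j^{\delta-k}$. The result is
$$
\sum_{\nu=1}^q y^{\nu s}\sigma_\nu=0.
$$

Finally we count zeroes. Let $\rho$ be the least index with
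$\sigma_\rho\neq0$. Then
$$
\sigma_\rho=-\sum_{\nu>\rho}y^{(\nu-\rho)s}\sigma_\nu.
$$
At a zero of $y$ of order $m$, the section $\sigma_\rho$ of $(\det Q)(D)$
therefore vanishes to order at least $sm$. It follows that
$$
e+2k^2h\ \geq\ \deg\,(\det Q)(D)\ \geq\ \frac{sh}{n}\ =\ 2bh.
$$
Since $2b-2k^2=b+1$, this is the assertion.
\end{proof}

\begin{proposition}\label{ample}{\rm (Ampleness for a Generic
Equation)}\ \ The polynomials $F\in V_\delta$ for which
${\mathcal O}(-b,1)$ is ample on $Z_F$ form a nonempty Zariski open set.
\end{proposition}

\begin{proof}
Applied to the normalizations of the curves in $Z_{F_0}$, Proposition
\ref{nef} shows that ${\mathcal O}(-b-1,1)$ is nef on $Z_{F_0}$. Since
${\mathcal O}(1,1)$ is ample and
$$
{\mathcal O}(-b,1)^{\otimes(b+2)}=
{\mathcal O}(-b-1,1)^{\otimes(b+1)}\otimes{\mathcal O}(1,1),
$$
the bundle ${\mathcal O}(-b,1)$ is ample on $Z_{F_0}$ by \ref{facts}(A).
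The openness follows from \ref{facts}(B) for the proper morphism
${\mathcal Z}\to V_\delta$.
\end{proof}

\section{\sc Hyperbolicity from Ampleness and the Logarithmic Derivative
Lemma}

The remaining step is the classical proof of the Schwarz lemma for jet
differentials by logarithmic derivatives (compare \cite{SY97}). We give it
in full in the form needed here.

\begin{proposition}\label{schwarz}{\rm (Hyperbolicity from Ampleness)}\ \
Let $0\neq F\in V_\delta$ and let $X=\{F=0\}$. Suppose that
${\mathcal O}(-b,1)$ is ample on $Z_F$. Then every holomorphic map
$\varphi:{\mathbb C}\to{\mathbb P}_n$ whose image is contained in $X$ or
disjoint from $X$ is constant.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is nonconstant, and lift it to a holomorphic map
$g:{\mathbb C}\to{\mathbb C}^{n+1}-\{0\}$. If $F(g)\equiv0$, let $u$ be a
component of $g$ which is not identically zero. If $F(g)$ has no zeroes,
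let $u$ be an entire function with $u^\delta=F(g)$. In both cases
$$
|u|\leq C\|g\|,\qquad\hbox{and $F(f)$ is constant for }f=g/u.
$$
Here and below $C$ denotes a positive constant which may change from line
to line.

\medbreak Let $\Omega\subset{\mathbb C}$ be the set where $u\neq0$ and
$g\wedge g'\neq0$. Its complement is discrete. Put
$$
w=u^{2k^2}\,B_1(\xi)\wedge\cdots\wedge B_k(\xi),\qquad
\xi=\left(f,f',\cdots,f^{(k)}\right).
$$
By Lemma \ref{chain} and the constancy of $F(f)$, at every point of
$\Omega$ we have $w\neq0$ and $([g],[w])\in Z_F$.

\medbreak Each monomial in the coordinates of
$B_1(\xi)\wedge\cdots\wedge B_k(\xi)$ is a product of $k^2$ factors
$f_i^{(j)}$, whose orders $j$ add up to $k(k+1)/2\leq k^2$. Since
$u^{j+1}f_i^{(j)}$ is entire, $w$ is entire. Let $\Lambda\geq1$ be the
maximum of $|f_i^{(j)}/f_i|$ over $0\leq j\leq k$ and all $i$ with
$f_i\not\equiv0$. Then $|f_i^{(j)}|\leq\Lambda\|g\|/|u|$ for all $i$ and
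$j$, and so
\begin{equation}\label{growth}
\|w\|\leq C\,|u|^{k^2}\|g\|^{k^2}\Lambda^{k^2}
\leq C\,\|g\|^{2k^2}\Lambda^{k^2}.
\end{equation}

Fix $\zeta_0\in\Omega$. By ampleness, for some $m\geq1$ there is a section
$\tau$ of ${\mathcal O}(-mb,m)$ on $Z_F$ which does not vanish at
$([g(\zeta_0)],[w(\zeta_0)])$. We regard $\tau$ as a function, homogeneous
of bidegree $(-mb,m)$, on the inverse image of $Z_F$ in
$({\mathbb C}^{n+1}-\{0\})\times(\bigwedge^kS-\{0\})$. Then
$\Phi=\tau(g,w)$ is holomorphic on $\Omega$ and not identically zero. By
the compactness of $Z_F$,
$$
|\Phi|\leq C\,\|g\|^{-mb}\|w\|^m.
$$
The right-hand side is continuous on ${\mathbb C}$, so $\Phi$ extends to
an entire function. From (\ref{growth}) and $b=2k^2+1$ we get
$|\Phi|\leq C\|g\|^{-m}\Lambda^{mk^2}$. The average
${\mathcal A}_r(\log|\Phi|)$ is finite and nondecreasing in $r>0$. With
$T(r)={\mathcal A}_r(\log\|g\|)$, we conclude that
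\begin{equation}\label{final}
T(r)\leq k^2{\mathcal A}_r(\log\Lambda)+O(1)\qquad(r\geq1).
\end{equation}

On the other hand, Jensen's formula for $u$ gives
$N(r,f_i)\leq{\mathcal A}_r(\log|u|)+O(1)$, whence
$$
T(r,f_i)\leq{\mathcal A}_r\left(\log\max(|g_i|,|u|)\right)+O(1)
\leq T(r)+O(1).
$$
Since some $f_i$ is nonconstant, $T(r)\to\infty$. Moreover, $\log\Lambda$
is at most the sum of $\log^+|f_i^{(j)}/f_i|$ over $1\leq j\leq k$ and the
nonconstant $f_i$. By \ref{facts}(C), therefore,
${\mathcal A}_r(\log\Lambda)=o(T(r))$ outside a set of finite measure.
This contradicts (\ref{final}).
\end{proof}

\begin{nodesignation}{\it Proof of Theorem \ref{main} and Theorem
\ref{complement}.}\end{nodesignation}
Let $\delta\geq32(n+1)^8$, so that (\ref{degree}) holds. The nonempty
Zariski open subset of $V_\delta$ in Proposition \ref{ample} is invariant
under multiplication by nonzero scalars. It thus defines a nonempty
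Zariski open set of hypersurfaces of degree $\delta$. For every $X$ in
this set, Proposition \ref{schwarz} shows that all holomorphic maps
${\mathbb C}\to X$ and ${\mathbb C}\to{\mathbb P}_n-X$ are constant.\qed

\end{document}
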